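\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{3\times3}_{\mathrm{sym}}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
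\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\divo}{div}

\begin{document}

\title[Error estimate for parabolic systems with $p$-structure]
{A short proof of the optimal error estimate for discretized parabolic systems with $p$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the implicit Euler finite element approximation of possibly degenerate
parabolic systems with $(p,\delta)$-structure, $1<p\le 2$, and give a short proof of the
optimal error estimate of Berselli and R\r{u}\v{z}i\v{c}ka. The main point is that a single
seminorm, the mean oscillation of $\bF(\bD\bu)$ on the patches of the mesh, controls the
interpolation error both in the natural distance and in $L^2$. The proof uses no Orlicz space
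techniques, no bounds for $\nabla^2\bu$ or $\partial_t\nabla\bu$, and no Gronwall lemma.
\end{abstract}

\maketitle

\section{Introduction}

This paper contains a short proof of the optimal error estimate that Berselli and
R\r{u}\v{z}i\v{c}ka~\cite{BR} obtained for a fully discrete approximation of a parabolic
Dirichlet problem with $p$-structure. We prove it under their hypotheses, that is, for all
$p\in(1,2]$, all $\delta\ge0$ and all shape-regular meshes. The only results we quote are
linear ones: the inequalities of Sobolev, Poincar\'e and Korn, and the $W^{1,1}$-stability of
the Scott--Zhang operator.

To be precise, let $\Omega\subset\R^3$ be a bounded polyhedral Lipschitz domain and let
$I:=(0,T)$. The system under consideration is
\begin{equation}\label{eq:system}
\begin{aligned}
\partial_t\bu-\divo\bS(\bD\bu)&=\ff &&\text{in } I\times\Omega,\\
\bu&=\mathbf 0&&\text{on } I\times\partial\Omega,\\
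\bu(0)&=\bu_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\bD\bu$ is the symmetric gradient and $\bS$ has $(p,\delta)$-structure. With
$V:=(W^{1,p}_0(\Omega)\cap L^2(\Omega))^3$, a solution $\bu\in L^p(I;W^{1,p}_0(\Omega))$ is
required to satisfy, for all $\bv\in V$ and a.e.\ $t\in I$,
\begin{equation}\label{eq:weak}
(\partial_t\bu(t),\bv)+(\bS(\bD\bu(t)),\bD\bv)=(\ff(t),\bv),\qquad
(\bu(0),\bv)=(\bu_0,\bv).
\end{equation}
Given a time step $\kappa=T/M$, nodes $t_m=m\kappa$ and a finite element space
$V_h\subset V$, the discrete solution $\bu_h^0,\dots,\bu_h^M\in V_h$ is defined by
\begin{equation}\label{eq:scheme}
\begin{aligned}
\kappa^{-1}(\bu_h^m-\bu_h^{m-1},\bv_h)+(\bS(\bD\bu_h^m),\bD\bv_h)&=(\ff(t_m),\bv_h),
\qquad m=1,\dots,M,\\
(\bu_h^0,\bv_h)&=(\bu_0,\bv_h),
\end{aligned}
\end{equation}
for all $\bv_h\in V_h$.

The natural regularity of $\bu$ is $\bF(\bD\bu)\in W^{1,2}(I\times\Omega)$, with $\bF$ as
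in~\eqref{eq:F} below. The difficulty is that the error is measured at the nodes $t_m$, where
$\bF(\bD\bu(t_m))$ need not belong to $W^{1,2}(\Omega)$. In~\cite{BR} neighbouring times are
therefore inserted term by term, and the resulting terms call for several different
interpolation estimates. We bound both interpolation errors of $\bu(t_m)$ by one
\emph{seminorm} of $\bF(\bD\bu(t_m))$, which is finite on all of $L^2(\Omega)$
(Proposition~\ref{prop:osc}). To pass from $t_m$ to neighbouring times, it then suffices to
use the triangle inequality for this seminorm.

\section{Notation and preliminaries}

We fix the notation, collect the elementary tools, and state the theorem.

\subsection{Function spaces}

The norm of $L^r(A)$ is written $\|\cdot\|_{r,A}$, and $A$ is omitted if $A=\Omega$. We write
$(\cdot,\cdot)$ for the $L^2(\Omega)$ pairing, $\mean{g}_A=\fint_Ag\,dx$ for mean values, and
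$p'=p/(p-1)$. Unless other arguments are displayed, the positive constants $c,c_1,c_2$ and
those implicit in the two-sided estimate $\sim$ depend only on the numbers $p,C_0,C_1$ and
$\gamma_0$ introduced below. In particular, they do not depend on $\delta$.

\subsection{Pointwise properties of the elliptic operator}

\begin{assumption}\label{ass:S}
The map $\bS\colon\Sym\to\Sym$ is continuous, of class $C^1$ away from the origin, and
$\bS(\mathbf 0)=\mathbf 0$. It has \emph{$(p,\delta)$-structure}: there are $p\in(1,2]$,
$\delta\ge0$ and $C_0,C_1>0$ such that for all $\bA,\bH\in\Sym$ with $\bA\ne\mathbf 0$
\begin{equation}\label{eq:structure}
\begin{aligned}
\partial\bS(\bA)[\bH]\cdot\bH&\ge C_0(\delta+|\bA|)^{p-2}|\bH|^2,\\
|\partial\bS(\bA)[\bH]|&\le C_1(\delta+|\bA|)^{p-2}|\bH|.
\end{aligned}
\end{equation}
\end{assumption}

Up to a numerical factor in $C_1$, this is the assumption of~\cite{BR} restricted to symmetric
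tensors. We set
\begin{equation}\label{eq:F}
\bF(\bA):=(\delta+|\bA|)^{\frac{p-2}2}\bA,\qquad \theta:=\frac2p-1\in[0,1).
\end{equation}
The map $\bF$ is a homeomorphism of $\Sym$, since $t\mapsto(\delta+t)^{(p-2)/2}t$ increases
strictly from $0$ to $\infty$. All that we need to know about the nonlinearity is in the next
lemma. It restates well-known inequalities (cf.~\cite{AF,BL,DE}) in terms of the values
of~$\bF$.

\begin{lemma}\label{lem:pointwise}
For $\bA,\bB,\bC\in\Sym$ put
\[
X:=|\bF(\bA)-\bF(\bB)|,\qquad Y:=|\bF(\bC)-\bF(\bB)|,\qquad
\beta:=\delta^{p/2}+|\bF(\bB)|.
\]
Then
\begin{align}
|\bA-\bB|&\sim(\beta+X)^\theta X,\label{eq:inverse}\\
(\bS(\bA)-\bS(\bB))\cdot(\bA-\bC)&\ge c_1X^2-c_2Y^2.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\bA\neq\bB$. Let $\mu:=\delta+|\bA|+|\bB|$ and $s_0:=|\bB|/(|\bA|+|\bB|)$. For
$s\in[0,1]$ we have $|s-s_0|\,\mu\le\delta+|s\bA+(1-s)\bB|\le\mu$. Hence
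\[
\int_0^1(\delta+|s\bA+(1-s)\bB|)^\alpha\,ds\sim\mu^\alpha
\qquad\text{for }\alpha\in\{p-2,\tfrac{p-2}2\}\subset(-1,0].
\]
The derivative of $\bF$ satisfies~\eqref{eq:structure} with exponent $\frac{p-2}2$ and
constants $\frac p2$ and $1$. Integrating $\partial\bF$ and $\partial\bS$ along the segment
from $\bB$ to $\bA$, we find $X\sim\mu^{(p-2)/2}|\bA-\bB|$ and then
\[
(\bS(\bA)-\bS(\bB))\cdot(\bA-\bB)\ge c\,X^2,\qquad
|\bS(\bA)-\bS(\bB)|\le c\,\mu^{\frac{p-2}2}X.
\]
From $\delta^{p/2}+|\bF(\bA)|\sim(\delta+|\bA|)^{p/2}$ and the same relation for $\bB$ we get
$\beta+X\sim\mu^{p/2}$. Thus $\mu^{(2-p)/2}\sim(\beta+X)^\theta$, which
proves~\eqref{eq:inverse}. Applying~\eqref{eq:inverse} to $\bC$ and $\bB$, and using
$0\le\theta\le1$, we obtain
\[
|\bS(\bA)-\bS(\bB)|\,|\bB-\bC|\le c\Big(\frac{\beta+Y}{\beta+X}\Big)^\theta XY
\le c\max\Big\{1,\frac YX\Big\}XY\le c\,(XY+Y^2).
\]
Now write $\bA-\bC=(\bA-\bB)+(\bB-\bC)$ and apply Young's inequality to $XY$.
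\end{proof}

\subsection{Discretizations}

Let $I_m:=(t_{m-1},t_m]$. Let $\Th$ be a conforming triangulation of $\Omega$ into simplices
$K$ of diameter $h_K$, each containing a ball of diameter $h_K/\gamma_0$, and put
$h:=\max_Kh_K$. Quasi-uniformity is not assumed. We let $V_h$ be any finite-dimensional
subspace of $V$ that contains the continuous piecewise affine fields vanishing on
$\partial\Omega$. This covers all the spaces admitted in the error estimate of~\cite{BR}.

The patch $S_K$ is the union of the simplices that meet $K$. The patches have bounded overlap
and satisfy $|S_K|\sim|K|\sim h_K^3$. Each consists of boundedly many simplices of comparable
size, connected through common faces, so it is a John domain with a constant depending only on
$\gamma_0$. Hence the inequalities of Poincar\'e and Korn hold uniformly on the patches
(see~\cite{DRS}): for $1<r<\infty$ and $\bz\in W^{1,r}(\Omega)$,
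\begin{align}
\|\bz-\mean{\bz}_{S_K}\|_{r,S_K}&\le c(r,\gamma_0)\,h_K\|\nabla\bz\|_{r,S_K},
\label{eq:poincare}\\
\min_{\bW=-\bW^\top}\|\nabla\bz-\bW\|_{r,S_K}&\le c(r,\gamma_0)\,\|\bD\bz\|_{r,S_K},
\label{eq:korn}
\end{align}
where the minimum is over constant skew tensors.

We denote by $P_h$ the Scott--Zhang operator of lowest order~\cite{SZ}. It is a linear
projection of $W^{1,1}(\Omega)$ onto the continuous piecewise affine fields, it maps
$W^{1,1}_0(\Omega)$ into $V_h$, and it satisfies
\begin{equation}\label{eq:SZ}
\|P_h\bz\|_{\infty,K}+h_K\|\nabla P_h\bz\|_{\infty,K}
\le c\fint_{S_K}\big(|\bz|+h_K|\nabla\bz|\big)\,dx.
\end{equation}
The following linear estimates are routine consequences of
\eqref{eq:poincare}--\eqref{eq:SZ}. The few lines of proof are in
Appendix~\ref{app:interpolation}.

\begin{lemma}\label{lem:linear}
For $\bv\in W^{1,3p/2}(\Omega)$, $K\in\Th$ and $\bQ\in\Sym$,
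\begin{align}
\|\bD P_h\bv-\bQ\|_{\infty,K}&\le c\Big(\fint_{S_K}|\bD\bv-\bQ|^p\,dx\Big)^{1/p},
\label{eq:lin1}\\
\|\bv-P_h\bv\|_{2,K}&\le c\,\|\bD\bv-\bQ\|_{6/5,S_K}.\label{eq:lin2}
\end{align}
\end{lemma}

\subsection{Main result}

The scheme~\eqref{eq:scheme} is uniquely solvable because $\bS$ is continuous and monotone.
Its error satisfies the following bound.

\begin{theorem}\label{thm:main}
Let $\bS$ satisfy Assumption~\ref{ass:S}, let $\ff\in W^{1,2}(I;L^2(\Omega))$ and
$\bu_0\in W^{1,3p/2}_0(\Omega)$, and let $\bu$ be a solution of~\eqref{eq:weak} with
\[
\bG:=\bF(\bD\bu)\in W^{1,2}(I\times\Omega).
\]
Then
\begin{equation}\label{eq:Lambda}
\Lambda:=\max_{t\in\overline I}\big\|\delta^{p/2}+|\bG(t)|\big\|_3
\le c(\Omega,T)\big(\delta^{p/2}+\|\bG\|_{W^{1,2}(I\times\Omega)}\big),
\end{equation}
and for all $h$ and $\kappa$ the error
\[
\mathcal E:=\max_{1\le m\le M}\|\bu_h^m-\bu(t_m)\|_2^2
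+\kappa\sum_{m=1}^M\|\bF(\bD\bu_h^m)-\bF(\bD\bu(t_m))\|_2^2
\]
of the solution of~\eqref{eq:scheme} satisfies
\begin{equation}\label{eq:main}
\begin{aligned}
\mathcal E\le{}& c\Big(1+\Lambda^{2\theta}\,\frac{h^{4/p'}}\kappa\Big)
\big(h^2\|\nabla\bG\|_{2,I\times\Omega}^2+\kappa^2\|\partial_t\bG\|_{2,I\times\Omega}^2\big)\\
&+c\,T\kappa^2\|\partial_t\ff\|_{2,I\times\Omega}^2.
\end{aligned}
\end{equation}
In particular, if $h^{4/p'}\le\sigma_0\kappa$, then
\[
\mathcal E\le C\,(h^2+\kappa^2),
\]
where, for given $\Omega$ and $T$, the constant $C$ depends only on $p$, $C_0$, $C_1$,
$\delta$, $\gamma_0$, $\sigma_0$, $\|\bG\|_{W^{1,2}(I\times\Omega)}$ and
$\|\partial_t\ff\|_{2,I\times\Omega}$.
\end{theorem}

\begin{remark}
The last assertion is the error estimate of~\cite[Section~2.4]{BR}. There it is also assumed
that $h<1$ and that $\kappa$ is sufficiently small, and the constant depends in addition on
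$\|\bu_0\|_{W^{1,2}(\Omega)}$ and on the polynomial degree. The existence of solutions with
this regularity on smooth domains is a separate theorem of~\cite{BR}, which we neither use nor
reprove.

Error bounds in the natural distance for the parabolic $p$-Laplacian go back to Barrett and
Liu~\cite{BL}. The optimal rate was first reached by Diening, Ebmeyer and
R\r{u}\v{z}i\v{c}ka~\cite{DER}, for the full gradient and $p>\frac{2d}{d+2}$ in dimension $d$.
The direct method of~\cite{BR} was carried over to incompressible fluids in~\cite{BR2}, and
variable exponents are treated in~\cite{BM,BKK}. Breit, Diening, Storn and
Wichmann~\cite{BDSW} removed the coupling between $h$ and $\kappa$ for the $p$-Laplace system
with the full gradient, on quasi-uniform meshes and for
$\bu\in L^\infty(I;W^{1,2}(\Omega))$. They combine the Orlicz interpolation theory
of~\cite{DR} with decay estimates for the $L^2$-projection. Estimates of C\'ea type without
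coupling, for discontinuous Galerkin time stepping, are due to Chrysafinos and
Paraschis~\cite{CP}. Our argument does not remove the coupling.
\end{remark}

\begin{remark}
From~\cite{BR} we keep the use of the bound~\eqref{eq:Lambda}, the test function
$\bu_h^m-P_h\bu(t_m)$, and the absorption of the $L^2$ interpolation error by the numerical
dissipation. That the initial error drops out is noted in a comment in the arXiv source file
of~\cite{BR}. Estimate~\eqref{eq:osc1} below is known: see~\cite[Theorem~5.7]{DR} for the full
gradient and~\cite{BBDR} for the symmetric one, where it is derived from the stability of the
interpolation in Orlicz spaces. We obtain it from H\"older's inequality. We have not found its
companion~\eqref{eq:osc2} in the literature, although the H\"older argument behind it
parallels the one used for derivatives in~\cite[Lemma~4.5]{BDR}.

Together, \eqref{eq:osc1} and~\eqref{eq:osc2} replace the three interpolation estimates
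of~\cite{BR}. They also make the following ingredients of that proof unnecessary: shifted
N-functions and changes of shift, Korn's inequality in Orlicz spaces, the bounds for
$\nabla^2\bu$ and $\partial_t\nabla\bu$, and the repeated splitting of the elliptic term.
\end{remark}

Let us verify~\eqref{eq:Lambda} and explain the meaning of $\bu(t_m)$. By the Sobolev trace
theorem in $\R^4$ \cite[Theorem~4.12]{Adams}, restriction to $\{t\}\times\Omega$ is bounded
from $W^{1,2}(I\times\Omega)$ to $L^3(\Omega)$, uniformly in $t$. Since smooth functions are
dense, $\bG\in C(\overline I;L^3(\Omega))$, and~\eqref{eq:Lambda} holds.
By~\eqref{eq:inverse} and H\"older's inequality with $\frac2{3p}=\frac\theta3+\frac13$, for
a.e.\ $s,t\in I$ we have $\bD\bu(t)\in L^{3p/2}(\Omega)$ and
\[
\|\bD\bu(t)-\bD\bu(s)\|_{3p/2}\le c\,\Lambda^\theta\|\bG(t)-\bG(s)\|_3.
\]
A field $\bv\in W^{1,p}_0(\Omega)$ with $\bD\bv\in L^{3p/2}(\Omega)$ lies in
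$W^{1,3p/2}_0(\Omega)$ and satisfies $\|\nabla\bv\|_{3p/2}\le c\|\bD\bv\|_{3p/2}$. (Extend by
zero, mollify, and use Korn's inequality in $\R^3$.) Therefore $\bu$ has a representative in
\[
C(\overline I;W^{1,3p/2}_0(\Omega))\subset C(\overline I;L^2(\Omega)),
\]
with which we work from now on. It satisfies $\bF(\bD\bu(t))=\bG(t)$ for every
$t\in\overline I$. We abbreviate $\bG^m:=\bG(t_m)$.

\section{On the numerical error}

We first estimate the interpolation errors of $\bu(t_m)$, and then show that they control the
error of the scheme.

\subsection{Approximation properties}

For a tensor field $\bH\in L^2(\Omega)$ define
\[
\osc_h(\bH):=\Big(\sum_{K\in\Th}\|\bH-\mean{\bH}_{S_K}\|_{2,S_K}^2\Big)^{1/2}.
\]
This is a seminorm. The bounded overlap of the patches and~\eqref{eq:poincare} give
\begin{equation}\label{eq:oscbounds}
\osc_h(\bH)\le c\,\|\bH\|_2,\qquad \osc_h(\bH)\le c\,h\|\nabla\bH\|_2,
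\end{equation}
the latter for $\bH\in W^{1,2}(\Omega)$. The next proposition is the key step.

\begin{proposition}\label{prop:osc}
Let $\bv\in W^{1,3p/2}(\Omega)$ and $\bH:=\bF(\bD\bv)$. Then
\begin{align}
\|\bH-\bF(\bD P_h\bv)\|_2&\le c\,\osc_h(\bH),\label{eq:osc1}\\
\|\bv-P_h\bv\|_2&\le c\,h^{2/p'}\,\big\|\delta^{p/2}+|\bH|\big\|_3^{\theta}\,\osc_h(\bH).
\label{eq:osc2}
\end{align}
\end{proposition}

\begin{proof}
Fix $K\in\Th$ and choose $\bQ\in\Sym$ with $\bF(\bQ)=\mean{\bH}_{S_K}$. Put
\[
X:=|\bH-\bF(\bQ)|,\qquad \beta:=\delta^{p/2}+|\bF(\bQ)|,\qquad
\omega:=\Big(\fint_{S_K}X^2\,dx\Big)^{1/2}.
\]
By~\eqref{eq:inverse} we have $|\bD\bv-\bQ|\le c\,(\beta+X)^\theta X$. We insert this into the
two estimates of Lemma~\ref{lem:linear}.

Let $Y:=|\bF(\bD P_h\bv)-\bF(\bQ)|$, which is constant on $K$. From~\eqref{eq:inverse},
\eqref{eq:lin1} and H\"older's inequality with $\frac1p=\frac\theta2+\frac12$ we get, on $K$,
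\[
(\beta+Y)^\theta Y\le c\,|\bD P_h\bv-\bQ|
\le c\Big(\fint_{S_K}(\beta+X)^2\,dx\Big)^{\theta/2}\omega
\le c\,(\beta+\omega)^\theta\omega.
\]
If $Y>\omega$, division by $(\beta+Y)^\theta$ gives $Y\le c\,\omega$. So $Y\le c\,\omega$ in
every case, and
\[
\|\bH-\bF(\bD P_h\bv)\|_{2,K}\le\|X\|_{2,K}+|K|^{1/2}Y\le c\,\|X\|_{2,S_K}.
\]

Next, \eqref{eq:lin2} and H\"older's inequality with
$\frac56=\frac{1-\theta}3+\frac\theta3+\frac12$ give
\[
\|\bv-P_h\bv\|_{2,K}\le c\,|S_K|^{\frac{1-\theta}3}\,\|\beta+X\|_{3,S_K}^\theta\,
\|X\|_{2,S_K}.
\]
Here $|S_K|^{(1-\theta)/3}\le c\,h^{2/p'}$, because $1-\theta=2/p'$. Moreover,
$\beta+X\le\delta^{p/2}+|\bH|+2|\mean{\bH}_{S_K}|$, so Jensen's inequality yields
$\|\beta+X\|_{3,S_K}\le3\,\|\delta^{p/2}+|\bH|\|_3$. Squaring the two local estimates and
summing over $K$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:time}
Under the assumptions of Theorem~\ref{thm:main},
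\begin{align}
\sum_{m=1}^M\int_{I_m}\|\bG^m-\bG(s)\|_2^2\,ds
&\le\kappa^2\|\partial_t\bG\|_{2,I\times\Omega}^2,\label{eq:time1}\\
\kappa\sum_{m=1}^M\osc_h(\bG^m)^2
&\le c\,\big(h^2\|\nabla\bG\|_{2,I\times\Omega}^2
+\kappa^2\|\partial_t\bG\|_{2,I\times\Omega}^2\big).\label{eq:time2}
\end{align}
\end{lemma}

\begin{proof}
For $s\in I_m$ we have $\|\bG^m-\bG(s)\|_2^2\le\kappa\int_{I_m}\|\partial_t\bG\|_2^2\,dt$,
which gives~\eqref{eq:time1}. By the triangle inequality and~\eqref{eq:oscbounds}, for a.e.\
$s\in I_m$,
\[
\osc_h(\bG^m)\le\osc_h(\bG(s))+\osc_h(\bG^m-\bG(s))
\le c\,h\|\nabla\bG(s)\|_2+c\,\|\bG^m-\bG(s)\|_2.
\]
Square, integrate over $I_m$, sum over $m$, and use~\eqref{eq:time1}.
\end{proof}

\subsection{Error estimates}

Let $\be^m:=\bu_h^m-\bu(t_m)$ for $m\ge1$. Integrating~\eqref{eq:weak} over $I_m$ and
subtracting the result from $\kappa$ times~\eqref{eq:scheme}, we obtain for all $\bv_h\in V_h$
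\begin{equation}\label{eq:error}
(\be^m-\be^{m-1},\bv_h)+\int_{I_m}\big(\bS(\bD\bu_h^m)-\bS(\bD\bu(s)),\bD\bv_h\big)\,ds
=(\bg^m,\bv_h),
\end{equation}
where $\bg^m:=\int_{I_m}(\ff(t_m)-\ff(s))\,ds$. Since $\bu_h^0-\bu(0)$ is orthogonal to $V_h$,
we may and do take $\be^0:=\mathbf 0$ in~\eqref{eq:error}.

\begin{proposition}\label{prop:cea}
Under the assumptions of Theorem~\ref{thm:main}, for any $\bw^1,\dots,\bw^M\in V_h$ we have
$\mathcal E\le c\,R+c\,T\kappa^2\|\partial_t\ff\|_{2,I\times\Omega}^2$, where
\[
R:=\sum_{m=1}^M\Big(\|\bu(t_m)-\bw^m\|_2^2+\kappa\|\bG^m-\bF(\bD\bw^m)\|_2^2\Big)
+\kappa^2\|\partial_t\bG\|_{2,I\times\Omega}^2.
\]
\end{proposition}

\begin{proof}
Put $\bet^m:=\bu(t_m)-\bw^m$ and test~\eqref{eq:error} with
$\bv_h=\bu_h^m-\bw^m=\be^m+\bet^m$. For the first term, completing the square gives
\[
2(\be^m-\be^{m-1},\bv_h)
=\|\be^m\|_2^2-\|\be^{m-1}\|_2^2+\|\be^m-\be^{m-1}+\bet^m\|_2^2-\|\bet^m\|_2^2.
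\]
For the second term we use~\eqref{eq:three} with $\bA=\bD\bu_h^m$, $\bB=\bD\bu(s)$ and
$\bC=\bD\bw^m$, followed by the triangle inequality:
\begin{align*}
&\big(\bS(\bD\bu_h^m)-\bS(\bD\bu(s)),\bD\bv_h\big)\\
&\quad\ge c_1\|\bF(\bD\bu_h^m)-\bG(s)\|_2^2-c_2\|\bF(\bD\bw^m)-\bG(s)\|_2^2\\
&\quad\ge\frac{c_1}2\|\bF(\bD\bu_h^m)-\bG^m\|_2^2-c\,\|\bF(\bD\bw^m)-\bG^m\|_2^2
-c\,\|\bG^m-\bG(s)\|_2^2.
\end{align*}
For the right-hand side let $E:=\max_m\|\be^m\|_2$. Then $\|\bv_h\|_2\le E+\sqrt R$, and
\[
\sum_{m=1}^M\|\bg^m\|_2\le\kappa\int_I\|\partial_t\ff\|_2\,dt
\le\kappa\sqrt T\,\|\partial_t\ff\|_{2,I\times\Omega}=:a.
\]
We sum over $m=1,\dots,N$, where $1\le N\le M$, and use~\eqref{eq:time1} to arrive at
\[
\|\be^N\|_2^2+c_1\kappa\sum_{m=1}^N\|\bF(\bD\bu_h^m)-\bG^m\|_2^2
\le c\,R+2a\big(E+\sqrt R\big)\le\tfrac12E^2+c\,(R+a^2).
\]
Choosing $N$ with $\|\be^N\|_2=E$ shows that $E^2\le c\,(R+a^2)$. The choice $N=M$ then gives
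the same bound for the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\bw^m:=P_h\bu(t_m)\in V_h$ in Proposition~\ref{prop:cea}. By
Proposition~\ref{prop:osc} with $\bv=\bu(t_m)$,
\[
R\le c\Big(1+\Lambda^{2\theta}\,\frac{h^{4/p'}}\kappa\Big)\,
\kappa\sum_{m=1}^M\osc_h(\bG^m)^2+\kappa^2\|\partial_t\bG\|_{2,I\times\Omega}^2.
\]
Now~\eqref{eq:time2} yields~\eqref{eq:main}. The last assertion of the theorem follows
from~\eqref{eq:main} and~\eqref{eq:Lambda}.
\end{proof}

\appendix

\section{On the interpolation operator}\label{app:interpolation}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $r\in\{p,\frac65\}$ and note that $r\le\frac{3p}2$. By~\eqref{eq:korn}, applied to
$\bv-\bQ x$, and by~\eqref{eq:poincare}, there are a skew tensor $\bW$ and a vector
$\mathbf b$ such that $\bz:=\bv-(\bQ+\bW)x-\mathbf b$ satisfies
\[
h_K^{-1}\|\bz\|_{r,S_K}+\|\nabla\bz\|_{r,S_K}\le c\,\|\bD\bv-\bQ\|_{r,S_K}.
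\]
Hence, by~\eqref{eq:SZ} and H\"older's inequality,
\[
h_K^{-1}\|P_h\bz\|_{\infty,K}+\|\nabla P_h\bz\|_{\infty,K}
\le c\,|S_K|^{-1/r}\|\bD\bv-\bQ\|_{r,S_K}.
\]
As $P_h$ reproduces affine fields, we have $\bD P_h\bv-\bQ=\bD P_h\bz$ and
$\bv-P_h\bv=\bz-P_h\bz$. The choice $r=p$ gives~\eqref{eq:lin1}. For $r=\frac65$, the embedding
$W^{1,6/5}\subset L^2$ on a reference simplex and scaling give
\[
\|\bz-P_h\bz\|_{2,K}\le c\,\big(h_K^{-1}\|\bz\|_{6/5,K}+\|\nabla\bz\|_{6/5,K}\big)
+|K|^{1/2}\|P_h\bz\|_{\infty,K}.
\]
Since $|K|^{1/2}h_K|S_K|^{-5/6}\sim1$, the two preceding bounds imply~\eqref{eq:lin2}.
\end{proof}

\end{document}
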